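\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.}\ }{\hfill$\square$\medskip}
\newcommand{\remark}{\medskip\noindent{\bf Remark.} }
\begin{document}

\begin{center}
{\LARGE The $\tilde{E}_8$ Painlev\'e lattice for all ten\\[0.3em] quadrirational Yang-Baxter maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm
\noindent
{\bf Abstract.}
We show that all ten families of quadrirational Yang-Baxter maps of subclass [2:2] extend to an un-normalized form of the elliptic Painlev\'e system, and to Coble's Cremona action in every dimension.
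This was known for three families, by a parameter-variable symmetry which is lost in the limit to $F_{III}$ and $F_V$.
The extension is a faithful birational representation of a single Coxeter group, linearised by one elliptic substitution.
The lost symmetry is replaced by an incidence theorem: a generic Yang-Baxter 4-cube lies in a unique 5-cube whose opposite edges carry equal values.

\section{Introduction}

The quadrirational Yang-Baxter maps $F_I,\ldots,F_V$ of Adler, Bobenko and Suris \cite{ABS} correspond to the five types of pencils of conics.
Twisting by symmetries of the pencils gives five more, $H_I$, $H_{II}$, $H_{III}^A$, $H_{III}^B$ and the Adler map $H_V$.
These ten families make up the classification of reversible quadrirational Yang-Baxter maps of the principal subclass [2:2] in \cite{PSTV}.

In $F_I$, $F_{II}$ and $F_{IV}$ the parameters can be exchanged with the variables, and this enlarges the symmetry group of the hypercube to a bigger Coxeter group \cite{A1}.
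Atkinson and Yamada \cite{AY1} linearised that group and found in it an un-normalized form of Sakai's elliptic Painlev\'e equation \cite{Sakai}.
In \cite{AY2} they extended the connection to Coble's group in all dimensions, again for these three maps.
They observed that the limit to $F_{III}$ and $F_V$ is incompatible with their Coxeter graph, so that only the hypercube group was available in those cases \cite[Remark 3.2]{AY2}.

Our purpose is to remove the restriction to three maps.
There is a different Coxeter graph, still containing both the hypercube group and Coble's group, which is realised faithfully by all ten (Theorem \ref{main}).
All of its generators are linearised by one substitution (Theorem \ref{linear}).
For $F_I$, the group of \cite{AY2} is the centralizer in Coble's group of the permutations of three base points of the pencil.
Ours is the subgroup which centralizes the permutations of all four (Proposition \ref{central}), and this is why it survives every coalescence of those points.
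In the planar case there is just one generator beyond the hypercube group, and it is determined by the Yang-Baxter map itself (Theorem \ref{fold}).

Several ingredients are borrowed.
The centralizer viewpoint comes from \cite[Remark 4.3]{AY2}, see also \cite{BH}.
Our coordinates are a non-reduced version of Kapranov's model for points on a line \cite{Kap}, normalized by a simple case of Gale duality for finite schemes \cite{EP}.
The linearisation of a Cremona transformation on an elliptic curve follows \cite{KMNOY}.
For other realisations of Coble's group by lattice equations see \cite{A2,A3}, and for a construction of autonomous $\tilde E_8$ translations from involutions of a cubic pencil see \cite{AS}.

Section \ref{GRP} defines the group and states the main theorem.
Section \ref{LIN} begins with the linearisation, and deduces the main theorem from it.
Section \ref{FOLD} treats the incidence geometry behind the new generator.

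\section{The Yang-Baxter maps and their birational group}\label{GRP}

\subsection{Frames}

Let $P(z)$ be a monic quartic whose roots, counted with multiplicity, sum to zero.
For an integer $N\ge1$ put
\[
A=\C[z]/(P),\qquad Z={\rm Spec}\,A,\qquad B=A\times\C^{N-1},\qquad r=N+2,
\]
and let $e_2,\ldots,e_N\in B$ be the idempotents of the factors $\C$.
Define a linear functional $\int$ on $B$ as follows: $\int e_a=1$, and on $A$ it is the coefficient of $z^3$, that is, the sum of residues of $u\,dz/P$ at the roots of $P$.
The pairing $\int uv$ is non-degenerate.

We work in the projective space
\[
\Pi_N=\P(B/\C1)\cong\P^{N+1},
\]
writing $\pt{u}$ for the point given by $u\in B$.
The basis $z,z^2,z^3,e_2,\ldots,e_N$ identifies these spaces for different $P$.
The linear forms on $\Pi_N$ are $u\mapsto\int\ell u$, with $\ell$ in $1^\perp=\{\ell\in B:\int\ell=0\}$.

A map ${\rm Spec}\,B\to\P^{N+1}$ is given by homogeneous coordinates $y_1,\ldots,y_r\in B$, taken up to a common unit.
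The {\it standard frame} is the map ${\rm Spec}\,B\to\Pi_N$ at which each form $\ell$ takes the value $\ell$.
It consists of an embedding of $Z$ and the points $\pt{e_2},\ldots,\pt{e_N}$.
A {\it frame} is a map projectively equivalent to the standard one.

\begin{lemma}\label{frame}
The map $(y_1:\cdots:y_r)$ is a frame if and only if the $y_i$ are linearly independent and the solution $\lambda\ne0$ of the equations $\int\lambda y_i=0$ is a unit of $B$.
In that case exactly one projective map takes it to the standard frame, namely $(\xi_1:\cdots:\xi_r)\mapsto\pt{\sum\xi_iv_i'}$, where $v_i'$ is the basis of $B/\C1$ dual to $\lambda y_i$.
\end{lemma}
\begin{proof}
A projective isomorphism $\Pi_N\to\P^{N+1}$ is a basis $\ell_i$ of $1^\perp$ up to scale.
It takes the standard frame to $(y_i)$ exactly when $\ell_i=\lambda y_i$ for a unit $\lambda$.
As $\dim B=r+1$, the conditions $\lambda y_i\in1^\perp$ fix $\lambda$ up to scale.
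\end{proof}

We call the application of this projective map {\it restoring the frame}.

\subsection{Pencils of conics}\label{PEN}

In the plane $\Pi_1$, the scheme $Z$ is cut out by $P=0$ on the conic $(1:z:z^2)$.
The conics containing $Z$ form a pencil.
It has type I, II, III, IV or V when the multiplicities of the roots of $P$ are $1111$, $211$, $22$, $31$ or $4$, respectively.

\begin{lemma}\label{conic}
Let $u$ generate the algebra $A$. Then $t\mapsto\pt{(t-u)^{-1}}$ parametrises a smooth conic $Q_u$ of the pencil.
The point $\pt u$ has parameter $t=\infty$, and the restriction of $t$ to $Z$ is $u$.
\end{lemma}
\begin{proof}
Let $\chi$ be the minimal polynomial of $u$. Then
\begin{equation}\label{resolvent}
\chi(t)(t-u)^{-1}=u^3+(t-{\rm tr}\,u)u^2+(t^2+\cdots)u+(t^3+\cdots),
\end{equation}
where the dots are lower powers of $t$. This gives a smooth conic with $\pt u$ at $t=\infty$.
Let $\int'$ denote the coefficient of $u^3$, so that $\int v=\int'\varepsilon v$ for some unit $\varepsilon$.
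Lagrange interpolation gives $\int'q(u)\chi(t)(t-u)^{-1}=q(t)$ for $\deg q\le3$.
Hence the form $\ell$ restricts on the conic to the polynomial $q(t)$ with $q(u)=\varepsilon\ell$, and putting $t=u$ gives the standard frame.
\end{proof}

The Yang-Baxter map of the pencil \cite{ABS} takes two points of the plane, and moves each along their common line to the second intersection with its own conic.
If $v=\xi_0+\xi_1u+\xi_2u^2+\xi_3u^3$, then by (\ref{resolvent}) the line from $\pt u$ to $\pt v$ meets $Q_u$ again at
\begin{equation}\label{YB}
\pt{(t-u)^{-1}},\qquad t=\xi_2/\xi_3+{\rm tr}\,u.
\end{equation}
This one formula covers $F_I,\ldots,F_V$.
The scalar forms arise when a point is described by the parameter $\alpha$ of its conic and a coordinate $x$ on that conic.
We record three of them, writing $\bar x_m$ for the image of $(x_m,\alpha_m)$ along the line to $(x_j,\alpha_j)$.

For $F_I$, take the coordinate in which the base points $z_1,\ldots,z_4$ are $\infty,0,1,\alpha$.
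The formula of \cite{ABS} can be rearranged as
\begin{equation}\label{FI}
\frac{\bar x_m-\alpha_m}{\bar x_m-1}=\frac{\alpha_m(x_j-\alpha_j)(x_j-x_m)}{(x_j-1)(\alpha_mx_j-\alpha_jx_m)}.
\end{equation}
For $F_{III}$ take $P=(z^2-l^2)^2$, and represent a point by $u$ with $u(l)-u(-l)=1$, $u'(l)=1/x$, $u'(-l)=\alpha x$.
For $F_V$ take $P=z^4$ and $u=z+xz^2+(x^2+\alpha)z^3$.
The maps are, respectively,
\begin{equation}\label{F35}
\bar x_m=\frac{x_j}{\alpha_m}\,\frac{\alpha_mx_m-\alpha_jx_j}{x_m-x_j},\qquad
\bar x_m=x_j+\frac{\alpha_m-\alpha_j}{x_m-x_j}.
\end{equation}

Lemma \ref{conic} also interprets $\Pi_N$.
A generic point $\pt{(u,t_2,\ldots,t_N)}$ amounts to the conic $Q_u$ with $N$ marked points $X^1,\ldots,X^N$, at $t=\infty,t_2,\ldots,t_N$.
Conversely, given the marked conic, take a coordinate on it with pole at $X^1$ and restrict this coordinate to $Z,X^2,\ldots,X^N$.

\subsection{The quad-graph}\label{QG}

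Our phase space is $\Pi_N^n$.
We write its points as $(\pt{u_1},\ldots,\pt{u_n})$, or as conics $Q_1,\ldots,Q_n$ with marked points $X_m^a\in Q_m$.
These are the initial data for $N$ solutions of the Yang-Baxter system on the $n$-cube, with common lattice parameters $Q_m$.
Moving the initial vertex in direction $j$ gives the map
\[
\sigma_j=\{X_m^a\mapsto\bar X_m^a,\ m\ne j\},
\]
where $\bar X_m^a$ is the second intersection of the line $X_j^aX_m^a$ with $Q_m$.
Here and below, only the quantities which change are listed.
The $\sigma_j$ are involutions, and the consistency on the cube proved in \cite{ABS} says that they commute.

Each of the five $H$ maps has the form $(s\times\id)F(\id\times s)$, where $F$ is one of the $F$ maps and $s$ is a projective involution preserving every conic of its pencil \cite{PSTV}.
Its companion, which is the map that propagates data from a vertex of the cube, is $(s\times s)F$.
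So for the $H$ maps, $\sigma_j$ is replaced by $s\sigma_j$, with $s$ applied to all the $X^a_m$.
The action of $s$ on $X_j^a$ records the reversal of that edge.

\subsection{Associated birational group}\label{ABG}

\begin{definition}\label{gens}
In addition to $\sigma_1$, introduce the following maps of $\Pi_N^n$.
\begin{itemize}
\item $\pi_m=\{u_m\leftrightarrow u_{m+1}\}$ for $1\le m<n$.
\item $b_a=\{X_m^a\leftrightarrow X_m^{a+1},\ \mbox{all }m\}$ for $1\le a<N$.
\item If $N\ge2$, choose representatives $u_m$ with zero $e_2$-component. On the other components put
\[
\tau=\{u_1\mapsto1/u_1,\ u_m\mapsto u_m/u_1,\ m\ge2\}.
\]
\item If $n\ge3$, let $(v_1,\ldots,v_r)=(u_1,u_2,u_3,e_2,\ldots,e_N)$, with dual basis $\ell_i\in1^\perp$.
Form $y_i$ by inverting the $A$-component of $\ell_i$, and let $v_i'$ be as in Lemma \ref{frame}. Modulo $\C1$, put
\[
\rho=\{u_i\mapsto v_i',\ i\le3;\quad u_m={\textstyle\sum}\xi_iv_i\mapsto{\textstyle\sum}\xi_i^{-1}v_i',\ m\ge4\}.
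\]
\end{itemize}
\end{definition}

Most of these maps have a simple meaning for the ordered list of points
\begin{equation}\label{list}
\pt{e_N},\ldots,\pt{e_2},\pt{u_1},\ldots,\pt{u_n}.
\end{equation}
The map $\rho$ is the standard Cremona transformation based at the first $r$ points, applied to $Z$ and the other points, followed by restoring the frame.
The maps $b_{N-1},\ldots,b_2,\tau,\pi_1,\ldots,\pi_{n-1}$ are the adjacent transpositions of (\ref{list}), followed by restoring the frame.
This is clear except for $\tau$.
With the representatives used there, $B/\C1$ is the algebra $A\times\C^{N-2}$, and $\pt{e_2}$ is the class of its identity element.
Division by $u_1$ is then a projective map which fixes $Z,\pt{e_3},\ldots,\pt{e_N}$, and sends $\pt{u_1}$ to $\pt{e_2}$ and $\pt{e_2}$ to $\pt{1/u_1}$.
With the same representatives, $b_1=\{u_m\mapsto1/u_m\}$.

Let $G$ be the Coxeter group of the graph
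\begin{equation}\label{graph}
\begin{tikzpicture}[x=1.25cm,y=1.15cm,baseline=-0.5ex]
\node (bN) at (-3,0) {$b_{N-1}$};
\node (d1) at (-2,0) {$\cdots$};
\node (b2) at (-1,0) {$b_2$};
\node (t) at (0,0) {$\tau$};
\node (p1) at (1,0) {$\pi_1$};
\node (p2) at (2,0) {$\pi_2$};
\node (p3) at (3,0) {$\pi_3$};
\node (d2) at (4,0) {$\cdots$};
\node (pn) at (5,0) {$\pi_{n-1}$};
\node (b1) at (-1,1) {$b_1$};
\node (r) at (3,1) {$\rho$};
\node (s) at (1,-1) {$\sigma_1$};
\draw (bN)--(d1)--(b2)--(t)--(p1)--(p2)--(p3)--(d2)--(pn);
\draw (b1)--(b2);
\draw (r)--(p3);
\draw (b1)--node[above]{$\infty$}(r);
\draw (p1)--node[right]{$4$}(s);
\end{tikzpicture}
\end{equation}
in which nodes that are undefined for the given $N$ are omitted.
For $N=1$ only $\sigma_1$, $\rho$ and the $\pi_m$ remain.

\begin{thm}\label{main}
Let $N\ge1$ and $n\ge5$, and let the pencil be of any of the five types.
\begin{enumerate}
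\item[(i)] The maps in (\ref{graph}) are birational involutions of $\Pi_N^n$, and they define a faithful representation of $G$.
\item[(ii)] On forgetting $Z$, the generators other than $\sigma_1$ and $b_1$ induce Coble's action on generic configurations of $N+n-1$ points in $\P^{N+1}$.
For $N=1$ and $n=10$ this includes the elliptic Painlev\'e equation.
\item[(iii)] Both statements hold for the five $H$ maps, with $s\sigma_1$ in place of $\sigma_1$.
\end{enumerate}
\end{thm}

\remark
The construction depends only on the algebra $A$.
Indeed, another non-degenerate choice of $\int$ multiplies all the $\ell$ by one unit, and so gives the same standard frame.
An isomorphism of algebras therefore intertwines the generators.
By the uniqueness in Lemma \ref{frame}, every projective map between two planes $\Pi_1$ which matches their schemes $Z$ comes from such an isomorphism.
In particular, $s$ commutes with all the generators.

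\section{Linearisation of the actions}\label{LIN}

\subsection{The elliptic substitution}

Let $E=\C/\Lambda$ be an elliptic curve on which distinct roots of $P$ remain distinct, and let $[z]$, $\zeta(z)$, $\wp(z)$ be its Weierstrass sigma, zeta and $\wp$ functions.
Then $Z$ is a divisor on $E$ with sum zero.
Introduce parameters $h_1,\ldots,h_N,\kappa_1,\ldots,\kappa_n$, called {\it generic} if they avoid a suitable countable union of proper analytic subsets.
A function of $z$ which is regular along
\[
D=Z+(h_2)+\cdots+(h_N)
\]
defines an element of $B$ by restriction to $D$.
The substitution is
\begin{equation}\label{subs}
u_m=U(z;h_1,\kappa_m),\qquad U(z;h,\kappa)=\zeta(z-h)-\zeta(z+h-\kappa).
\end{equation}

The generators are computed by arithmetic in $B$ and by solving linear systems.
We call a generator {\it regular} at a point if every element to be inverted is a unit and every system has maximal rank.
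This is a Zariski open condition on the point and the coefficients of $P$ together, and where it holds the image is a regular function of both.

\begin{thm}\label{linear}
For every $P$ and generic parameters, the generators are regular at (\ref{subs}), and they act there as the following linear maps:
\begin{equation}\label{lin}
\begin{split}
\pi_m&=\{\kappa_m\leftrightarrow\kappa_{m+1}\},\qquad b_a=\{h_a\leftrightarrow h_{a+1}\},\\
\sigma_1&=\{h_a\mapsto\kappa_1-h_a,\ \kappa_{m\ge2}\mapsto-\kappa_m\},\\
\tau&=\{h_1\mapsto h_1+\theta,\ h_2\mapsto h_2+\theta,\ \kappa_{m\ge2}\mapsto\kappa_m+\theta\},\\
\rho&=\{h_1\mapsto h_1+\beta,\ h_{a\ge2}\mapsto h_a-\beta,\ \kappa_{m\ge4}\mapsto\kappa_m+\beta\},
\end{split}
\end{equation}
where $\theta=\kappa_1-h_1-h_2$ and $\beta=\kappa_1+\kappa_2+\kappa_3-2h_1$.
\end{thm}

\begin{proof}
The elliptic function $U(z;h,\kappa)$ has degree two, and its fibres are the pairs of points with sum $\kappa$.
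A generic $\kappa$ is not the sum of two roots of $P$, equal or distinct.
So $U$ embeds $Z$ in the line, which means that it generates $A$.
The function $1/(U(h';h,\kappa)-U(z;h,\kappa))$ has the same simple poles as $U(z;h',\kappa)$, and is therefore an affine function of it.
By Lemma \ref{conic}, the marked points are
\begin{equation}\label{X}
X_m^a=X(h_a,\kappa_m),\qquad X(h,\kappa):=\pt{U(z;h,\kappa)|_Z}\in\Pi_1,
\end{equation}
and as $h$ varies, $X(h,\kappa)$ sweeps out a conic which depends only on $\kappa$.
This settles $\pi_m$ and $b_a$.

Next consider the curve
\[
\varphi(k)=\pt{\zeta(z-h_1)-\zeta(z-k)}\in\Pi_N,
\]
which passes through $\pt{u_m}$ at $k_m=\kappa_m-h_1$.
Let $f$ be an elliptic function with poles bounded by $D$ and $f(h_1)=0$, and put
\[
\ell_f=(Pf|_Z,\ {\rm Res}_{h_2}f,\ \ldots,\ {\rm Res}_{h_N}f)\in B.
\]
Then $\int\ell_fu$ is the sum of the residues of $fu\,dz$ along $D$.
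The map $f\mapsto\ell_f$ is injective with image in $1^\perp$, and both spaces have dimension $r$, so it is an isomorphism.
By the residue theorem, $\ell_f$ takes the value $f(k)$ on $\zeta(z-h_1)-\zeta(z-k)$.
Thus {\it $\varphi$ is the embedding of $E$ by the complete linear system $|D-(h_1)|$, and its restriction to $D$ is the standard frame.}

{\it The action of $\sigma_1$.}
By (\ref{X}) we may take $N=1$. Put $h=h_1$, $h'=\kappa_1-h$ and
\[
v=U(z;h,\kappa_1),\qquad u=U(z;h,\kappa_m),\qquad\bar u=U(z;h',-\kappa_m).
\]
The poles of each of $1,v,u,\bar u,u\bar u$ are bounded by
\[
D'=(h)+(\kappa_m-h)+(h')+(-\kappa_m-h').
\]
This divisor has sum zero, so it is linearly equivalent to $Z$.
The four-dimensional space of functions with poles bounded by $D'$ therefore has a three-dimensional image in $A$.
It follows that $\pt v,\pt u,\pt{\bar u}$ are collinear, and that $1,u,\bar u,u\bar u$ are linearly dependent in $A$.

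Both $\pt v$ and $\pt{\bar u}$ move with $\kappa_1$, so they differ from $\pt u$.
The dependence can thus be written $(u-t)(\bar u-t')=C$, with constants $t,t',C$.
Since $u$ and $\bar u$ are generators of $A$, multiplication by either factor has rank at least three, and hence $C\ne0$.
So $\pt{\bar u}=\pt{(t-u)^{-1}}$ lies on $Q_u$, and it is the second intersection (\ref{YB}).

{\it The action of $\tau$.}
The representative of $\pt{u_m}$ which vanishes at $h_2$ is proportional to
\[
\frac{[z-h_2][z+h_2-\kappa_m]}{[z-h_1][z+h_1-\kappa_m]}.
\]
The linear map sends $h_1,h_2$ to $\kappa_1-h_2,\kappa_1-h_1$.
It fixes $\kappa_1$, and it fixes $h_1-\kappa_m$ and $h_2-\kappa_m$ for $m\ge2$.
So it turns this expression into $1/u_1$ for $m=1$, and into $u_m/u_1$ for $m\ge2$.
All these functions are units along $Z,h_3,\ldots,h_N$.

{\it The action of $\rho$.}
The base points are $\varphi(p_i)$, where $(p_1,\ldots,p_r)=(k_1,k_2,k_3,h_2,\ldots,h_N)$.
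Hyperplane sections of the curve have sum $h_2+\cdots+h_N-h_1=\sum p_i-\beta$.
So the base points are independent, and the hyperplane through all but the $i$-th meets the curve again at $p_i-\beta$.
In suitably scaled coordinates adapted to the base points, the curve is therefore
\begin{equation}\label{adapted}
\varphi(k)=\left(\frac{[k-p_1+\beta]}{[k-p_1]}:\cdots:\frac{[k-p_r+\beta]}{[k-p_r]}\right).
\end{equation}
These coordinates are units along $Z$ and at the $k_m$ with $m\ge4$.

The linear map sends $p_i\mapsto p_i-\beta$ and $\beta\mapsto-\beta$, and fixes $k_m$ for $m\ge4$.
It thus inverts every coordinate in (\ref{adapted}).
Let $\varphi'$ be the curve for the new parameters.
Then a projective map takes the Cremona image of $\varphi(k)$ to $\varphi'(k)$ for all $k$, and takes the $i$-th coordinate point to $\varphi'(p_i-\beta)$.
It takes $(y_1:\cdots:y_r)$ to the restriction of $\varphi'$ to the new divisor $D$, which is the standard frame.
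By Lemma \ref{frame}, $\rho$ is regular, and this projective map is the one used in its definition.
The new points are $\varphi'(k_i-\beta)$ for $i\le3$ and $\varphi'(k_m)$ for $m\ge4$, as required.
\end{proof}

In the scalar coordinates of (\ref{F35}), the addition formulae turn $X(h,\kappa)$ into
\begin{align*}
F_{III}:&\quad x=\frac{[2l][\kappa]}{[\kappa-2l]}\,\frac{[h-l][\kappa-h-l]}{[h+l][\kappa-h+l]},&\alpha&=\wp(2l)-\wp(\kappa),\\
F_V:&\quad x=\zeta(h)+\zeta(\kappa-h)-\zeta(\kappa),&\alpha&=-\wp(\kappa).
\end{align*}
On the hypercube, expressions of this kind are familiar from the elliptic seed solutions of quad-equations \cite{NA}.
Theorem \ref{linear} continues them along the orbits of the whole group.

\remark
In the coordinates of (\ref{FI}), the interchange $x_m\leftrightarrow\alpha_m$ of \cite{AY1} exchanges the marked point of each conic with the base point $z_4$.
Under (\ref{subs}) it exchanges $h_1$ with that root of $P$, up to a translation of $E$.
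Such an exchange needs a simple root, which is what singles out types I, II and IV.

\subsection{The case of $F_I$}\label{CFI}

We recall Coble's group $W$ for configurations of at least $r+2$ ordered points in $\P^{r-1}$ \cite{Coble,DO,KMNOY}.
Its Coxeter graph is the chain of adjacent transpositions, with one more node joined to the $r$-th.
It acts faithfully on coordinates $d,\epsilon_1,\epsilon_2,\ldots$, with one $\epsilon_i$ for each point.
There it is generated by the permutations and, for $|I|=r$, by the reflections
\[
c_I=\{d\mapsto d+(r-2)\mu_I,\ \epsilon_{i\in I}\mapsto\epsilon_i+\mu_I\},\qquad\mu_I=d-\sum_{i\in I}\epsilon_i.
\]
Coble's theorem is that $W$ acts birationally on configurations modulo projective maps, with $c_I$ acting as the standard Cremona transformation based at the points in $I$.
The linear action shows that $c_I$ and $c_J$ commute if $|I\cap J|=r-2$.
It also shows that $c_I$ commutes with a transposition $(ij)$, unless just one of $i,j$ lies in $I$, in which case the product has order three.

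If $P$ has simple roots, the frame consists of $N+3$ points in general position.
So $\Pi_N^n$ is birational to the configuration space of the points (\ref{list}) followed by $z_1,\ldots,z_4$.
Let $W$ be its Coble group, and let $S_4\subset W$ permute the $z_i$.
Write $c_{ij}$ for the element $c_I$ with $I=\{e_2,\ldots,e_N,u_1,z_i,z_j\}$.

\begin{prop}\label{split}
If $P$ has simple roots, then
\begin{equation}\label{words}
\rho=c_{\{e_2,\ldots,e_N,u_1,u_2,u_3\}},\quad
b_1=c_{\{e_3,\ldots,e_N,z_1,\ldots,z_4\}},\quad
\sigma_1=(34)c_{12}\,(12)c_{34},
\end{equation}
where $(12),(34)\in S_4$, and the generators satisfy the relations of (\ref{graph}).
\end{prop}
\begin{proof}
The first two identities were noted after Definition \ref{gens}.
To compute $c_{12}$, normalize every $u_m$ to have value $0$ at $z_4$ and $1$ at $z_3$.
The other components are affine coordinates on $\Pi_N$.
In them the frame points $z_3$ and $z_4$ are $(0,\ldots,0)$ and $(1,\ldots,1)$, and the remaining frame points lie at infinity on the axes.
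Let $t$ be one of these coordinates, with value $t_m$ on $u_m$.
The Cremona transformation is $t\mapsto1/(t-t_1)$, with the base point $u_1$ placed at the origin.
Restoring the frame gives
\[
t_1\mapsto1-t_1,\qquad t_m\mapsto\frac{t_m(1-t_1)}{t_m-t_1}\quad(m\ge2).
\]
In terms of $y=t/(t-1)$ this is $y_1\mapsto1/y_1$, $y_m\mapsto y_m/y_1$.
Here $y$ is a coordinate on each conic with pole $z_3$ and zero $z_4$.
The formula also holds for the marked point $X^1$, where $y=1$, and it is unaffected by the choice of scale of $y$ on each conic.

The transposition $(34)$ inverts $y$.
So $(34)c_{12}$ fixes the first marked conic, and on the others it sends $y_m\mapsto y_1/y_m$ at each of $z_1,z_2,X^1,\ldots,X^N$.
The same holds for $(12)c_{34}$, with the two pairs of base points exchanged.
In the coordinates of (\ref{FI}) we may take $y=(x-\alpha)/(x-1)$, and we obtain, for $m\ge2$,
\[
(12)c_{34}:(\alpha_m,x_m)\mapsto\Big(\frac{\alpha_1}{\alpha_m},\frac{x_1}{x_m}\Big),\qquad
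(34)c_{12}:(\alpha_m,y_m)\mapsto\Big(\frac{\alpha_1}{\alpha_m},\frac{y_1}{y_m}\Big).
\]
The composition fixes $\alpha_m$ and gives
\[
\frac{\bar x_m-\alpha_m}{\bar x_m-1}=\frac{x_1-\alpha_1}{x_1-1}\cdot\frac{x_1/x_m-1}{x_1/x_m-\alpha_1/\alpha_m},
\]
which is (\ref{FI}) with $j=1$.

The relations which do not involve $\sigma_1$ now follow from the rules for $c_I$.
Each of the four factors of $\sigma_1$ commutes with $\tau$ and with $\rho$, by the same rules.
By its definition, $\sigma_1$ is an involution which commutes with all $b_a$ and with $\pi_m$ for $m\ge2$.
Finally $(\sigma_1\pi_1)^4=(\sigma_1\sigma_2)^2=\id$ is the consistency on the cube.
\end{proof}

No further element of $W$ treats the four base points symmetrically.

\begin{prop}\label{central}
The adjacent transpositions of (\ref{list}) and the elements (\ref{words}) generate the centralizer of $S_4$ in $W$.
\end{prop}
\begin{proof}
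Call the group they generate $G'$.
The element $\sigma_1$ is a product of four mutually orthogonal reflections in the Weyl group of type $D_4$ generated by $S_4$ and $c_{12}$, so it is central there.
The other generators plainly commute with $S_4$.

For the converse, consider the subspace $V$ on which the coordinates of $z_1,\ldots,z_4$ have a common value $\eta$.
Let $\epsilon_1,\ldots,\epsilon_M$ be the coordinates of the points (\ref{list}), and put
\[
\mu_j=d-j\eta-\epsilon_1-\cdots-\epsilon_{r-j},\qquad0\le j\le\min(4,r).
\]
On $V$, the elements $\rho,\sigma_1,b_1$ change $d$ by positive multiples of $\mu_0,\mu_2,\mu_4$.
Fix an integer point $p\in V$ with $\epsilon_1>\cdots>\epsilon_M>\eta$ and $\mu_0>0$.
It lies in the closed fundamental chamber of $W$.
Hence it is the only point of its orbit in that chamber, its stabilizer is $S_4$, and it minimises $d$ on its orbit \cite[Proposition 3.12]{Kac}.

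Let $w$ centralize $S_4$, so that $wp\in V$.
Choose $g\in G'$ such that $q=gwp$ has the least possible $d$, and has $\epsilon_1\ge\cdots\ge\epsilon_M$.
Then $\mu_j\ge0$ at $q$ for even $j$.
Suppose that $\mu_j<0$ for $j=1$ or $3$, and apply $c_I$, where $I$ consists of the first $r-j$ points and $j$ of the $z_i$.
The new coordinates are ordered as
\[
\cdots\ge\epsilon_{r-j}+\mu_j=\eta+\mu_{j+1}\ge\eta>\eta+\mu_j=\epsilon_{r-j+1}+\mu_{j-1}\ge\epsilon_{r-j+1}\ge\cdots,
\]
where $\eta$ occurs $4-j$ times, $\eta+\mu_j$ occurs $j$ times, and the terms before $\eta$ are absent if $j=r$.
The $r$ largest are those indexed by $I$, with one $\eta+\mu_j$ replaced by $\eta$.
After sorting we therefore reach a point of the closed chamber at which $d$ minus the first $r$ coordinates is $-\mu_j+\mu_j=0$.
This point is not $p$, a contradiction.

So all $\mu_j$, and hence all $\mu_I$, are non-negative at $q$.
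Sorting $q$ must then give $p$, and since $\eta$ is the only repeated value, $q=p$.
Thus $gw$ lies in the centre of $S_4$, which is trivial.
\end{proof}

\subsection{The degenerate pencils and the $H$ maps}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix $P_0$ of any type, and a word in the generators which is a defining relator of $G$.
Take a point (\ref{subs}) for $P_0$ with generic parameters.
The maps (\ref{lin}) are invertible, so we may assume that all images of the parameters are generic too.
By Theorem \ref{linear}, each letter of the word is then regular at the point where it is applied.
The same is true on a Zariski open subset of the irreducible variety of pairs $(P,\mbox{point of }\Pi_N^n)$, and this subset meets the fibre over $P_0$.

By Proposition \ref{split} the word is the identity where $P$ has simple roots.
So it is the identity on the whole open subset, and hence on a dense open subset of the fibre over $P_0$.
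The squares of the generators are relators, so the generators are birational involutions, and they define a representation of $G$.

For faithfulness, we first examine the linear maps.
If the map $\sigma_1$ in (\ref{lin}) is multiplied by $-1$, every generator becomes a real reflection $p\mapsto p-f_i(p)v_i$ with $f_i(v_i)=2$.
For $\pi_m,b_a,\sigma_1,\tau,\rho$ the forms $f_i$ are
\[
\kappa_{m+1}-\kappa_m,\qquad h_a-h_{a+1},\qquad\kappa_1,\qquad\theta,\qquad\beta.
\]
They are all positive when $0<\kappa_1<\kappa_2<\cdots$ and $0>h_1>h_2>\cdots$.
From (\ref{lin}), the pair $f_i(v_j),f_j(v_i)$ is $-1,-1$ for an unlabelled edge of (\ref{graph}), $-1,-2$ for the edge labelled $4$, $-2,-2$ for the edge labelled $\infty$, and $0,0$ for nodes which are not joined.
By the theorem of Tits and Vinberg \cite{Vin}, reflections with such a Cartan matrix and a non-empty open chamber represent the Coxeter group faithfully.
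Let $|g|\in\{0,1\}$ be the parity of the number of letters $\sigma_1$ in $g$, which is well defined because every relator has an even number of them.
Then (\ref{lin}) is a representation $g\mapsto L_g$, and $g\mapsto(-1)^{|g|}L_g$ is faithful.

Suppose now that $g$ acts trivially on $\Pi_N^n$.
By Theorem \ref{linear}, $L_g$ preserves every $Q_m$ and every $X_m^a$, as functions of the parameters.
The point $X(h,\kappa)$ traces a conic when $\kappa$ is fixed, and a smooth cubic when $h$ is fixed.
So at a generic point the differential of $Q_m$ has kernel $\{\kappa_m=0\}$, and that of $X_m^a$ has kernel $\{\kappa_m=h_a=0\}$.
These kernels are invariant under $L_g$.

On linear forms, $L_g$ therefore preserves each line $\C\kappa_m$ and each plane $\C\kappa_m+\C h_a$.
Intersecting two of the planes, it preserves each line $\C h_a$.
The same conclusion for $\sigma_mg\sigma_m$ shows that $L_g$ preserves $\C(\kappa_m-h_a)$.
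Hence $L_g$ is a scalar, and $g$ is central in $G$.
But (\ref{graph}) is connected, and contains the affine graph $\tilde B_5$ on $\sigma_1,\pi_1,\ldots,\pi_4,\rho$.
An infinite irreducible Coxeter group has trivial centre, so $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The involution $s$ commutes with the action of $G$, by the remark in Section \ref{ABG}.
So $g\mapsto s^{|g|}g$ is again a representation.
An element of its kernel acts as $\id$ or $s$ in the original representation, so it is central, and therefore trivial.
The generators which occur in statement (ii) are unchanged.
\end{proof}

The elliptic orbits of the $H$ maps follow as well: $g$ sends (\ref{subs}) to the configuration with parameters transformed by $L_g$, followed by $s^{|g|}$.

\subsection{Relation to the elliptic Painlev\'e equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Send a point of $\Pi_N^n$ to the projective equivalence class of the list (\ref{list}).
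This map is dominant, because any $N-1$ independent points can be moved to $\pt{e_N},\ldots,\pt{e_2}$.
Restoring the frame does not change the class.
By the description following Definition \ref{gens}, the horizontal chain of (\ref{graph}) thus induces the adjacent transpositions, and $\rho$ induces the Cremona transformation based at the first $r$ points.
These are Coble's generators.

For $N=1$ and $n=10$, the elements $\rho,\pi_1,\ldots,\pi_8$ generate the affine Weyl group of type $\tilde E_8$.
Its translations, acting on nine points of the plane as parameters and on the tenth as the unknown, are the elliptic Painlev\'e equation \cite{Sakai,KMNOY}.
\end{proof}

For $N=1$ the action is un-normalized in the sense of \cite{AY1}.
It is rational in the coordinates $(x_m,\alpha_m)$, and no point of the configuration is held fixed.
In the Painlev\'e case the first nine points can be parametrised by (\ref{subs}), and then evolve by (\ref{lin}), while $(x_{10},\alpha_{10})$ is left free.

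\section{The folded 5-cube}\label{FOLD}

So far $\rho$ has been defined as a Cremona transformation.
We now take $N=1$, write $X_m=\pt{u_m}$ and $h=h_1$, and construct $\rho$ from the Yang-Baxter map.
The tool is that, for at most five points, (\ref{subs}) is the general solution.

\begin{lemma}\label{dense}
Let $n\le5$. Let $\Lambda$ vary, and let $P$ vary within its type, identifying the planes by projective maps which match the schemes $Z$.
Then the configurations (\ref{subs}) with generic parameters are Zariski dense in $\Pi_1^n$.
\end{lemma}
\begin{proof}
It is enough to take $n=5$.
The cubics containing $Z$ form a space $\P^5$, which has a smooth member $\varphi(E)$.
Five generic points of a smooth member lie on no other member, since together with $Z$ they are not linearly equivalent to a cubic section.
The ten-dimensional variety of smooth members with five marked points therefore dominates $\Pi_1^5$.

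Write such a member as $\C/\Lambda$.
Lift $Z$ to the zero divisor of a quartic, and move the origin so that its roots sum to zero.
The line sections are equivalent to $Z-(h)$ for a unique point $h$.
This point is not in $Z$, because a line meets a smooth conic in a scheme of length two.
So the cubic is projectively equivalent to $\varphi(E)$, compatibly with $Z$, and the five points are limits of configurations (\ref{subs}) with generic parameters.
\end{proof}

Call a solution of the Yang-Baxter system on the 5-cube {\it folded} if edges which are opposite through the centre carry the same point.

\begin{thm}\label{fold}
Take any of $F_I,\ldots,F_V$. Fill a 4-cube from generic points $X_1,\ldots,X_4$ on the edges at one vertex, and let $X_i^\circ$ be the point on the edge opposite to that of $X_i$.
\begin{enumerate}
\item[(i)] The four lines $X_iX_i^\circ$ meet in one point, $\Gamma(X_1,X_2,X_3,X_4)$.
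\item[(ii)] This is the unique $X_5$ for which the 5-cube with initial data $X_1,\ldots,X_5$ is folded.
\item[(iii)] It is the ninth base point of the pencil of cubics through $Z,X_1,\ldots,X_4$.
\item[(iv)] For every $n\ge4$ we have $\rho=\sigma_1\sigma_2\sigma_3\gamma$, where
\[
\gamma=\{X_m\mapsto\Gamma(X_1,X_2,X_3,X_m),\ m\ge4\}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
The assertions amount to rational identities and non-empty open conditions.
By Lemma \ref{dense} we may assume that $X_i=X(h,\kappa_i)$ with generic parameters.
Put $X_5=X(h,\kappa_5)$, where $\kappa_5$ is defined by
\begin{equation}\label{hyper}
\kappa_1+\cdots+\kappa_5=2h.
\end{equation}
The linear action of $\sigma_j$ sends $h$ to $\kappa_j-h$ and changes the sign of every $\kappa_m$ with $m\ne j$.
It therefore preserves (\ref{hyper}).
A face of the 5-cube involves only $h$ and two of the $\kappa_m$, and these are independent on (\ref{hyper}).
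So Theorem \ref{linear} applies on every face.

Under $\sigma_1\cdots\sigma_5$ each $\kappa_m$ changes sign four times, and then (\ref{hyper}) shows that $h$ is also fixed.
Hence the 5-cube is folded.
In any folded 5-cube, $X_i^\circ$ is the image of $X_i$ under $\sigma_5$, so it is collinear with $X_i$ and $X_5$.
In the one just constructed $X_i^\circ\ne X_i$, and the four lines are distinct, because $X_i,X_j,X_5$ are three generic points of a cubic.
This proves (i) and (ii).

On the cubic $\varphi(E)$, the point $X_m$ has parameter $k_m=\kappa_m-h$, and (\ref{hyper}) gives $k_1+\cdots+k_5=-3h$.
So $Z+(k_1)+\cdots+(k_5)$ is linearly equivalent to $3(Z-(h))$, and it is cut out by a second cubic.
This is (iii).

Both sides of (iv) treat each $X_m$ with $m\ge4$ separately, so let $n=4$.
By (\ref{hyper}), $\gamma$ acts as $\kappa_4\mapsto-\beta-\kappa_4$.
By (\ref{lin}), $\sigma_1\sigma_2\sigma_3$ acts as $h\mapsto h+\beta$, $\kappa_4\mapsto-\kappa_4$.
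The composition is $h\mapsto h+\beta$, $\kappa_4\mapsto\kappa_4+\beta$, which is $\rho$.
\end{proof}

\remark
By (iii), $\gamma$ is the Geiser involution of the seven points $Z,X_1,X_2,X_3$.
By (ii), it exchanges one direction of a 4-cube with a fifth direction which that 4-cube determines.
This exchange does the work of the parameter-variable interchange in \cite{AY1}, and it is available for every pencil.
By (i) and (iv), a step of the elliptic Painlev\'e equation can be carried out with any one of $F_I,\ldots,F_V$, using only that map, permutations of points, and the intersection of two lines.

\end{document}
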